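\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newenvironment{PF}{\par\noindent{\em Proof.\ }}{\quad\rule[-1.5pt]{.4em}{1.5ex}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Curved quantum layers with Dirichlet and Neumann boundary conditions:
a half-space theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study the Laplacian in the layer of width $d$ adjacent to an
arbitrary closed set, with the Dirichlet condition on the set and the Neumann
condition on the opposite wall. In three dimensions the spectrum starts below
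$\pi^2/4d^2$ whenever the top of the set is not a plane and its height grows
more slowly than a logarithm. In particular, every local deformation of a
planar layer has a bound state, whatever the width. Both the growth rate and
the dimension are optimal. In every dimension, absence of spectrum below
$\pi^2/4d^2$ forces the set to obey the maximum principle of minimal surfaces
at large scales.}
\end{quote}

\section{Introduction}

Bending a quantum wire with Dirichlet walls creates a bound state
\cite{ES,GJ}, and the same effect is known for wide classes of Dirichlet
layers (see \cite{DEK,LR} and the recent preprint \cite{QL}). Dittrich and
K\v{r}\'\i\v{z} \cite{DK} found that the picture changes when one wall of a
planar wire is of Neumann type. A locally curved wire then has a bound state if
the total bending makes the Neumann wall the outer one, and also if the total
bending is zero. It has none if the Neumann wall is the inner one everywhere.
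These results were developed further in \cite{KK,FK}. For infinite layers in
three and more dimensions, the results known to us concern small widths, where
Krej\v{c}i\v{r}\'\i k \cite{K1,K2} showed that the mean curvature governs the
eigenvalues. At a fixed width the planar argument breaks down. It would need
the sign of the total mean curvature, which is not determined by the behaviour
at infinity and can be positive or negative for a local deformation of a plane.
A similar difficulty arises in bounded domains, where the higher-dimensional
versions of Hersch's sharp upper bound \cite{H2} assume a convex Dirichlet wall
\cite{AG}.

We prove that the planar theorem nevertheless has a three-dimensional
counterpart, valid at every width. The role of the bending angle is taken over
by the coefficient $\mu$ in the asymptotics $x_3\sim\mu\log|x'|$ of the
Dirichlet wall, the layer lying above this wall. A non-planar layer with
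$\mu\leq0$ always has a bound state, while for each $\mu>0$ there are layers
without one. No assumption on the curvature, topology or smoothness of the wall
is needed to get spectrum below the threshold (Proposition~\ref{half}). This is
a spectral version of the half-space theorem of Hoffman and Meeks \cite{HM} for
minimal surfaces, and like that theorem it fails in dimension four and higher.
In every dimension we show that a wall which does not bind is mean convex at
large scales (Proposition~\ref{max}). It follows that every wall confined to a
wedge binds, and that the layers of all widths fail to bind precisely when the
wall is mean convex in a weak sense. For every closed layer we obtain an
eigenvalue below the planar value, with a gap of the optimal order
(Proposition~\ref{compact}).

Let $m=n+1\geq2$ and write $x=(x',x_m)\in\R^n\times\R$. By an {\em obstacle} we
mean any non-empty closed set $E\subset\R^m$. The configuration space of the
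particle is
$$
\Omega=\bigl\{x\in\R^m\,\big|\,0<\dist(x,E)<d\bigr\}.
$$
Let $Q$ be the closure in $H^1(\Omega)$ of the restrictions of Lipschitz
functions with compact support in $\R^m\setminus E$. By truncation, $Q$
contains every compactly supported Lipschitz function vanishing on $E$. The
Hamiltonian $L$ is the self-adjoint operator in $L^2(\Omega)$ associated with
the form $\int_\Omega|\nabla\Phi|^2$ on $Q$. It thus carries the Dirichlet
condition on $E$ and the Neumann condition on the rest of $\partial\Omega$. We
work with real functions and put
$$
q[\Phi]=\int_\Omega\Bigl(|\nabla\Phi|^2-\frac{\pi^2}{4d^2}\,\Phi^2\Bigr).
$$
We say that $E$ {\em binds} at the width $d$ if $q[\Phi]<0$ for some
$\Phi\in Q$, that is, if $\inf\sigma(L)<\pi^2/4d^2$. This property is unchanged
when $E$ and $d$ are scaled by the same factor.

We call $E$ {\em mean concave} if the following holds. Whenever $\varphi$ is
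$C^2$ near $y\in E$, $\nabla\varphi(y)\neq0$, and $\varphi|_E$ has a local
maximum at $y$, then
\begin{equation}\label{mc}
\Delta\varphi(y)-\partial_\nu^2\varphi(y)\leq0,\qquad
\nu=\nabla\varphi(y)/|\nabla\varphi(y)|.
\end{equation}
This is the barrier property of White's $(m-1,0)$ sets \cite{W}. Properly
embedded minimal hypersurfaces are mean concave, and so are complements of
smooth mean convex domains.

\begin{rem}\label{layers}
The usual layers are a special case. Let $\Sigma\subset\R^3$ be a connected,
properly embedded $C^2$ surface without boundary and with unit normal $N$.
Assume that $(s,u)\mapsto s+uN(s)$ is an injective immersion of
$\Sigma\times[0,d]$. Let $E$ be the closure of the component of
$\R^3\setminus\Sigma$ out of which $N$ points. Then $\Omega$ is the image of
$\Sigma\times(0,d)$. We call the layer {\em asymptotically flat} if the
principal curvatures of $\Sigma$ tend to zero at infinity. The Jacobian then
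tends to one, and Neumann bracketing \cite{RS} along the boundary of a large
compact piece of $\Sigma$ gives $\inf\sigma_{\rm ess}(L)\geq\pi^2/4d^2$. For
such layers, binding implies the existence of a discrete eigenvalue.
\end{rem}

\section{Existence of bound states}

We prove three propositions, all by means of the same trial function. It
departs from the construction of \cite{GJ,DK} in that it is not built from the
normal coordinates of the wall. It combines an exponential weight in the
height, a device familiar from Robin problems \cite{DaK}, with a modified
distance from $E$ given by a formula of Hopf--Lax type. The modified distance
is chosen so that the energy density is bounded pointwise by a divergence.

In the lemmas and in the proofs we take $d=1$, and we write
$$
k=\frac\pi2,\qquad f(t)=\sin kt,\qquad \alpha=f'-f,\qquad
\delta=0.01,\qquad\theta=1+2\delta .
$$
On $[0,1]$ the function $\alpha$ decreases from $k$ to $-1$, so $|\alpha|<k$ on
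$(0,1]$. Points of the coordinate space $\R^n\times\R$ are denoted by $v=(w,z)$
and $y=(w_y,z_y)$. The letters $c,C$ stand for positive constants which may
change from line to line.

\begin{lemma}\label{profile}
There is a Lipschitz function $\Xi:\R^n\times\R\to[0,1]$ with the following
properties.
\begin{itemize}
\item[(a)] $\Xi\geq\min\{z,1\}$, $\Xi=1$ for $|w|\geq1$, and $\Xi(0,z)=z$ for
$0\leq z\leq1$. The zero set of $\Xi$ is $\{w=0,\ z\leq0\}$.
\item[(b)] For a non-empty compact set $Z$ put $\xi(v)=\min_{y\in Z}\Xi(v-y)$
and $\tau=1-\partial_z\xi$. Then almost everywhere
\begin{equation}\label{HJ}
0\leq\tau\leq1,\qquad
\alpha(\xi)^2\bigl(\theta|\nabla_w\xi|^2+\tau^2\bigr)\leq k^2\tau .
\end{equation}
\item[(c)] At almost every $v$ with $\frac12<\xi(v)<1$, either $\tau(v)=1$, or
$(1+\delta)|w-w_y|^2+(z-z_y)^2<1$ for some $y\in Z$.
\end{itemize}
\end{lemma}
\begin{PF}
Put $A=\alpha^2/k^2$ and define for $0\leq t\leq1$
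$$
\rho(t)=0.04+2\theta\int_0^tA,\qquad
r(t)=0.001\,t+\int_0^t\sqrt{\frac{\theta A}{1-A}}\,.
$$
Direct integration gives $2\int_0^1A=1-4/\pi^2$ and
$2\int_0^{1/2}A=(\frac12+\frac1\pi)(1-4/\pi^2)$. To evaluate $r(1)$, let
$\beta=k\sin kt+\cos kt$. Then $\beta'=k\alpha$ and $k^2-\alpha^2=\beta^2-1$.
The function $\beta$ increases from $1$ to $\sqrt{1+k^2}$ and then decreases to
$k$. Hence
$$
\int_0^1\sqrt{\frac A{1-A}}=\frac1k\int_0^1\frac{|\beta'|}{\sqrt{\beta^2-1}}
=\frac{2\,{\rm arsinh}\,k-{\rm arcosh}\,k}{k}=0.9190\ldots
$$
Consequently
\begin{equation}\label{numbers}
0.535<\rho(\tfrac12)\leq\rho(1)<0.65,\qquad r(1)^2<0.865 .
\end{equation}

The expression $t-|w|^2/(2\rho(t))$ is strictly increasing in $t$. Let
$\Xi_1(w,z)$ be the solution $t\in[0,1]$ of
\begin{equation}\label{parab}
z=t-\frac{|w|^2}{2\rho(t)},
\end{equation}
extended by $0$ for smaller $z$ and by $1$ for larger $z$. Let
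$\Xi_2(w,z)=r^{-1}(|w|)$ for $|w|\leq r(1)$, and $\Xi_2=1$ otherwise. We set
$\Xi=\max\{\Xi_1,\Xi_2\}$. Each $\Xi_i$ is $C^1$ where its value lies in
$(0,1)$, and is Lipschitz on $\{|w|\leq1\}$. Hence $\Xi$ is Lipschitz, and (a)
is immediate.

We check (\ref{HJ}) for each $\Xi_i$ at a point where its value is
$t\in(0,1)$. For $\Xi_1$ put $b=\theta A(t)|w|^2/\rho(t)^2$. Differentiating
(\ref{parab}) we get $\tau=b/(1+b)$ and $\nabla_w\Xi_1=w/(\rho(1+b))$, so
$$
A\bigl(\theta|\nabla_w\Xi_1|^2+\tau^2\bigr)=\frac{b+Ab^2}{(1+b)^2}\leq\tau .
$$
For $\Xi_2$ we have $\tau=1$ and $\theta A|\nabla_w\Xi_2|^2=\theta
A/r'(t)^2\leq1-A$, which is again (\ref{HJ}).

Now let $\xi$ be differentiable at $v$, let $t=\xi(v)\in(0,1)$, and let the
minimum be attained at $y$. The function $\Xi(\cdot-y)$ touches $\xi$ from
above at $v$. Therefore $\nabla\xi(v)$ is a convex combination of the gradients
$\nabla\Xi_i(v-y)$ with $\Xi_i(v-y)=t$. For fixed $t$ the conditions (\ref{HJ})
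define a convex set of gradients, so they hold at $v$. On the set where $\xi$
is $0$ or $1$ we have $\nabla\xi=0$ almost everywhere, and (\ref{HJ}) reduces
to $\alpha^2\leq k^2$. This proves (b).

Finally, let $t>\frac12$. If $\Xi_1(v-y)<t$, then $\nabla\xi(v)=\nabla\Xi_2(v-y)$
and $\tau=1$. Otherwise put $X=|w-w_y|^2$ and $\zeta=z-z_y$. From
$\Xi_2(v-y)<1$, (\ref{numbers}) and (\ref{parab}) we obtain
$$
X<0.865,\qquad \frac12-\frac X{1.07}<\zeta<1-\frac X{1.3}.
$$
If $\zeta\geq0$, then
$1.01X+\zeta^2<1-X\bigl(\frac2{1.3}-1.01-\frac X{1.69}\bigr)\leq1$. If
$\zeta<0$, then $|\zeta|<0.31$ and $1.01X+\zeta^2<0.98$. This proves (c).
\end{PF}

A {\em normal chart} is a smooth diffeomorphism $\Psi$ from an open set
$U\subset\R^n\times\R$ onto an open subset of $\R^m$, under which the Euclidean
metric becomes
$$
dz^2+g,\qquad g=g_{ij}(w,z)\,dw^idw^j,\qquad
(1+\delta)^{-1}|dw|^2\leq g\leq(1+\delta)|dw|^2 .
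$$
We identify $U$ with its image and integrate with respect to the Euclidean
volume $\sqrt{\det g}\,dw\,dz$. We put $H=\partial_z\log\sqrt{\det g}$. Our
charts are restrictions of the maps
\begin{equation}\label{fermi}
\Psi(w,z)=\bigl(w,F(w)\bigr)+zN(w),\qquad
N=\frac{(-\nabla F,1)}{\sqrt{1+|\nabla F|^2}},
\end{equation}
with smooth $F$. If $\kappa_i$ are the principal curvatures of the graph of
$F$, then
\begin{equation}\label{H}
H=\sum_i\frac{\kappa_i}{1+z\kappa_i},\qquad
\sum_i\kappa_i=-\dv\frac{\nabla F}{\sqrt{1+|\nabla F|^2}} .
\end{equation}
The graph serves only for comparison and need not resemble $\partial E$.

\begin{lemma}\label{main}
Let $\Psi$ be a normal chart and let $0\leq\eta\leq1$ be a Lipschitz function
with compact support $K$. Assume that $K^+=\{v\,|\dist(v,K)\leq2\}$ lies in $U$
and that $Z=K^+\cap\Psi^{-1}(E)$ is non-empty. With $\xi$ as in
Lemma~\ref{profile}, put
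$$
\psi=e^{z-\xi}f(\xi),\qquad Y=e^{2(z-\xi)}f(\xi)f'(\xi)\geq0,
$$
$$
\T=\bigl\{(w,z)\,\big|\ |w-w_y|<2\ \mbox{and}\ z<z_y+2\ \mbox{for some}\ y\in Z\bigr\}.
$$
Then $\eta\psi\in Q$, the sets $K\cap\Omega$ and $\{Y>0\}$ lie in $\T$, and
\begin{equation}\label{est}
q[\eta\psi]+\frac\delta2\int_\Omega\eta^2|\nabla_w\psi|^2
\leq-\int\eta^2HY+C\int_{\T\cap K}\bigl(|\nabla\eta|^2+|\eta\,\partial_z\eta|\bigr)e^{2z}.
\end{equation}
Moreover, for each $y\in Z$ we have $Y\geq c\,e^{2z_y}$ on a ball of radius
$c$, centred at a point $(w_y,z)$ with $z_y+\frac12\leq z\leq\max_Zz+\frac12$.
The constants $c$ and $C$ are absolute.
\end{lemma}
\begin{PF}
Since $\xi=0$ on $Z$, the function $\eta\psi$ vanishes on $E$ and belongs to
$Q$. If $Y>0$, then $\xi<1$, and the point lies in $\T$ by
Lemma~\ref{profile}(a). A point of $K\cap\Omega$ is joined to $E$ by a segment
of length less than $1$. As long as this segment stays in the chart, its
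coordinate length is at most $\sqrt{1+\delta}<2$. Hence it stays in $K^+$ and
ends in $Z$, so that $K\cap\Omega\subset\T$.

Evaluating $f,f',\alpha$ at $\xi$, we have almost everywhere
$$
\nabla_w\psi=e^{z-\xi}\alpha\nabla_w\xi,\qquad
\partial_z\psi=e^{z-\xi}(f'-\alpha\tau),
$$
\begin{equation}\label{dY}
\partial_zY=e^{2(z-\xi)}\bigl(2ff'\tau+(f'^2-k^2f^2)(1-\tau)\bigr).
\end{equation}
Using $f'^2+k^2f^2=k^2$ and then (\ref{HJ}), we obtain
\begin{equation}\label{ident}
(\partial_z\psi)^2+\theta|\nabla_w\psi|^2-k^2\psi^2-\partial_zY
=e^{2(z-\xi)}\Bigl(\alpha^2\bigl(\theta|\nabla_w\xi|^2+\tau^2\bigr)-k^2\tau\Bigr)\leq0 .
\end{equation}

We claim that $\partial_zY\geq0$ almost everywhere on $K\setminus\Omega$. Where
$\xi\leq\frac12$, both terms in (\ref{dY}) are non-negative. Where $\xi=1$, we
have $\tau=1$ almost everywhere. At a point of $K\setminus\Omega$ with
$\frac12<\xi<1$, the distance from $E$ is at least $1$. The second alternative
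of Lemma~\ref{profile}(c) would give a path of length less than $1$ from this
point to $E$, so again $\tau=1$. In the last two cases (\ref{dY}) gives
$\partial_zY=2Y\geq0$, and the claim follows.

The Euclidean gradient satisfies
$|\nabla\psi|^2\leq(\partial_z\psi)^2+(1+\delta)|\nabla_w\psi|^2$. By
(\ref{ident}), the claim, and an integration by parts in $z$,
$$
\int_\Omega\eta^2\bigl(|\nabla\psi|^2+\delta|\nabla_w\psi|^2-k^2\psi^2\bigr)
\leq\int\eta^2\partial_zY=-\int\bigl(\eta^2H+2\eta\,\partial_z\eta\bigr)Y .
$$
The remaining part of $q[\eta\psi]$ is the integral over $\Omega$ of
$$
2\eta\psi\,\nabla\eta\cdot\nabla\psi+\psi^2|\nabla\eta|^2
\leq\frac\delta2\,\eta^2|\nabla_w\psi|^2+C\psi^2|\nabla\eta|^2
+2|\eta\,\partial_z\eta|\,|\psi\,\partial_z\psi| .
$$
Since $\psi^2$, $|\psi\,\partial_z\psi|$ and $Y$ are at most $Ce^{2z}$, we
arrive at (\ref{est}).

By Lemma~\ref{profile}(a), $\xi(w_y,z_y+\frac12)\leq\frac12\leq
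\xi(w_y,\max_Zz+\frac12)$. So $\xi=\frac12$ at a point between these two, and
$\frac14\leq\xi\leq\frac34$ on a ball of fixed radius around it. This gives the
last assertion.
\end{PF}

We come to the main result. We write $\jp w=\sqrt{1+|w|^2}$. The logarithmic
barrier in the proof plays the part of the catenoid in \cite{HM}.

\begin{prop}\label{half}
Let $E\subset\R^3$ be an obstacle. Assume that for every $a>0$ there is $C_a$
such that
\begin{equation}\label{growth}
x_3\leq C_a+a\log\jp{x'}\qquad\mbox{for all } x\in E .
\end{equation}
Then either $E$ binds at every width $d>0$, or there is $t_0\in\R$ such that
$\{x_3=t_0\}\subset E\subset\{x_3\leq t_0\}$.
\end{prop}
\begin{PF}
The hypothesis is invariant under scaling. We may therefore suppose that
$q\geq0$ on $Q$ for $d=1$, and we have to prove the second alternative.

{\em The chart.} For small $\eps>0$ let $\Psi_\eps$ be the map (\ref{fermi})
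with $F=\eps\log\jp w$, on the set $U=\{|z|<\eps^{-1/2}\jp w\}$. We have
$$
|\nabla F|\leq\eps\jp w^{-1},\qquad|\nabla^2F|\leq C\eps\jp w^{-2},\qquad
\Delta F=2\eps\jp w^{-4}.
$$
Hence $\|D\Psi_\eps-I\|\leq C\eps^{1/2}$ on the larger set
$\{|z|<2\eps^{-1/2}\jp w\}$. On $U$ the horizontal part $x'$ of
$\Psi_\eps(w,z)$ satisfies $|x'-w|\leq\eps^{1/2}$. Two points of $U$ with the
same image are thus joined by a segment in the larger set, and so they
coincide. Therefore $\Psi_\eps$ is a normal chart. In (\ref{H}) we have
$|\kappa_i|\leq C\eps\jp w^{-2}$ and $|\kappa_1+\kappa_2|\leq C\eps\jp w^{-4}$,
so
\begin{equation}\label{Hbound}
|H|\leq C\eps(1+|z|)\jp w^{-4}\quad\mbox{on } U .
\end{equation}
If $\Psi_\eps(w,z)\in E$, then (\ref{growth}) gives
$zN_3\leq C_a+a\log2+(a-\eps)\log\jp w$, where $\frac12\leq N_3\leq1$. We use
this with $a=\eps$ and with $a=\frac14$. For any choice of $\eta$ it follows
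that
\begin{equation}\label{heights}
z\leq M_\eps\quad\mbox{and}\quad z\leq C+\tfrac12\log\jp w\qquad\mbox{on }\T ,
\end{equation}
where $M_\eps$ depends on $\eps$ but $C$ does not.

{\em The cut-off.} Let $\chi$ be a Lipschitz cut-off equal to $1$ on
$[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Let $\eta_R(w)$ be $1$ for
$|w|\leq R$, $2-\log|w|/\log R$ for $R\leq|w|\leq R^2$, and $0$ otherwise. We
apply Lemma~\ref{main} with
$$
\eta=\eta_R(w)\,\chi\bigl(\eps^{1/2}|z|/\jp w\bigr),
$$
for which $K^+\subset U$ and $Z\neq\emptyset$ when $\eps$ is small and
$R\geq1/\eps$. By (\ref{Hbound}) and (\ref{heights}),
$$
\int\eta^2|H|Y\leq C\eps\int_{\R^2}\jp w^{-3}\bigl(1+\log\jp w\bigr)\,dw\leq C\eps .
$$
The second factor of $\eta$ has a bounded gradient. For small $\eps$,
(\ref{heights}) shows that on $\T$ this gradient vanishes unless
$z\leq-\eps^{-1/2}\jp w/8$. The last term of (\ref{est}) is thus at most
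$$
\frac{Ce^{2M_\eps}}{\log R}+C\int_{\R^2}\exp\bigl(-\eps^{-1/2}\jp w/4\bigr)\,dw .
$$
We choose $R=R(\eps)\geq1/\eps$ so large that the first summand is less than
$\eps$. Denote the resulting functions by $\xi_\eps$, $\psi_\eps$ and
$\Phi_\eps=\eta\psi_\eps$. Both terms on the left of (\ref{est}) are
non-negative, so
\begin{equation}\label{null}
q[\Phi_\eps]\to0,\qquad\int_\Omega\eta^2|\nabla_w\psi_\eps|^2\to0
\qquad\mbox{as }\eps\to0 .
\end{equation}

{\em The limit.} The maps $\Psi_\eps$ tend to the identity in $C^1_{\rm loc}$,
and $\eta=1$ on any given compact set once $\eps$ is small. For $v$ in a
compact set, only points $y$ with $|w_y-w|<1$ and $z_y>z-1$ can make
$\Xi(v-y)$ less than $1$. By (\ref{heights}) and (\ref{growth}), such points of
$Z$ and of $E$ lie in a fixed compact set. Since $\Xi$ is Lipschitz, we have
locally uniformly
$$
\xi_\eps\to\xi_0=\min_{y\in E}\Xi(\cdot-y),\qquad
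\Phi_\eps\to\psi_0=e^{x_3-\xi_0}f(\xi_0).
$$
The gradients of $\Phi_\eps$ are locally bounded uniformly in $\eps$, so they
converge weakly in $L^2_{\rm loc}$. By (\ref{null}),
$\partial_1\psi_0=\partial_2\psi_0=0$ in $\Omega$. For
$\varphi\in C_0^\infty(\Omega)$ the Schwarz inequality for the non-negative
form $q$ gives $|q(\Phi_\eps,\varphi)|^2\leq q[\Phi_\eps]\,q[\varphi]\to0$.
Hence $-\Delta\psi_0=k^2\psi_0$ in $\Omega$, and $\psi_0$ is real analytic
there. By Lemma~\ref{profile}(a), the continuous function $\psi_0\geq0$
vanishes exactly at the points which belong to $E$ or lie vertically below a
point of $E$.

{\em Rigidity.} Take a vertical line meeting $E$. Let $y$ be the highest point
of $E$ on this line and let $t_0$ be its height. The open vertical segment of
length $1$ above $y$ lies in a component $\Omega_0$ of $\Omega$, and
$\psi_0>0$ on this segment. By the strong maximum principle $\psi_0>0$ on
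$\Omega_0$. Locally $\psi_0$ is a function of $x_3$ solving
$\psi_0''=-k^2\psi_0$, and $\psi_0(y)=0$. By analyticity,
$$
\psi_0=c\,\sin k(x_3-t_0)\quad\mbox{on }\Omega_0 .
$$
As $\Omega_0$ is connected, it lies in $\{t_0<x_3<t_0+2\}$.

Let $p$ be any point of $E\cap\overline{\Omega_0}$ at the height $t_0$, and let
$B^+$ be the open upper half of the unit ball around $p$. The set
$B^+\cap\Omega_0$ is non-empty and open. At a limit point of this set in $B^+$
we have $\psi_0>0$. Such a point is not in $E$, so it is in $\Omega$, and
therefore in $\Omega_0$. Hence $B^+\subset\Omega_0$. The points of the open
horizontal unit disc around $p$ belong to
$\overline{\Omega_0}\setminus\Omega_0$, so they are not in $\Omega$. Their
distance from $E$ is less than $1$, so they are in $E$. Starting from $p=y$ and
repeating this step, we find that $E$ contains the plane $\{x_3=t_0\}$ and that
$\Omega_0$ contains the slab $\{t_0<x_3<t_0+1\}$. Since $\psi_0>0$ on this
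slab, $E$ has no point above the plane.
\end{PF}

\begin{corol}\label{ends}
Consider an asymptotically flat layer of any width as in Remark~\ref{layers}.
Let $\Sigma$ be the union of a compact set and a graph
$$
x_3=\mu\log|x'|+o(\log|x'|)
$$
over the exterior of a disc, with $N$ pointing upwards on this graph. If
$\mu\leq0$ and $\Sigma$ is not a plane, then $L$ has a discrete eigenvalue
below $\pi^2/4d^2$. In particular this holds for every non-trivial local
deformation of a plane, on whichever side of it the layer is built.
\end{corol}
\begin{PF}
For $a>0$ and large $C_a$, the connected set $\{x_3>C_a+a\log\jp{x'}\}$ misses
$\Sigma$ and lies on the side to which $N$ points. So (\ref{growth}) holds. In
the second alternative of Proposition~\ref{half} the connected surface $\Sigma$
would be a plane. For a local deformation we have $\mu=0$, and we may reflect
$x_3\mapsto-x_3$.
\end{PF}

\begin{rem}
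Proposition~\ref{half} does not require asymptotic flatness. For instance,
every periodic corrugation of the Dirichlet wall lowers the bottom of the
spectrum. The proposition also applies to $E\times\R$ when $E\subset\R^2$ lies
in a half-plane, and $E$ binds if $E\times\R$ does. This recovers the existence
statements of \cite{DK} for compactly supported curvature.
\end{rem}

The next proposition holds in every dimension. We write $E_j\to E_\infty$ if
$\dist(\cdot,E_j)\to\dist(\cdot,E_\infty)$ locally uniformly. Any sequence of
obstacles meeting a fixed ball has a convergent subsequence.

\begin{prop}\label{max}
Let $E_j\to E_\infty$ be obstacles in $\R^m$ and let $d_j\to0$. If $E_j$ does
not bind at the width $d_j$ for any $j$, then $E_\infty$ is mean concave. In
particular, if $E$ fails to bind at a single width, then every limit of the
sets $\lambda_jE$ with $\lambda_j\to0$ is mean concave.
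\end{prop}
\begin{PF}
Suppose that (\ref{mc}) fails for $E_\infty$ at the origin, with $\nu$
pointing upwards. We replace $\varphi$ by its second order Taylor polynomial
minus a small multiple of $|x|^2$. Then (\ref{mc}) still fails, and the local
maximum is strict. Near the origin the level set $\{\varphi=\varphi(0)\}$ is
the graph of a smooth function $F$ with $F(0)=0$ and $\nabla F(0)=0$. For small
$a>0$ the map (\ref{fermi}) is a normal chart on $\{|v|<3a\}$ in which
$H\geq H_0>0$, and $z<0$ at all points of $E_\infty$ other than the origin. Let
$\eta$ be a cut-off equal to $1$ on $\{|v|\leq a\}$, with support
$\{|v|\leq2a\}$.

Let $Z_j$ be the part of $E_j$ in $\{|v|\leq2a+2d_j\}$. It is non-empty for
large $j$. Let $y_j$ be a point of $Z_j$ with the largest coordinate $z$,
denoted by $z_j$. Since $E_j\to E_\infty$, we have $\liminf z_j\geq0$, and
every limit of points of $Z_j$ belongs to $E_\infty$. Hence $y_j\to0$. Put
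$$
\T_j=\bigl\{v\,\big|\ |w-w_y|<2d_j\ \mbox{and}\ z<z_y+2d_j\ \mbox{for some}\ y\in Z_j\bigr\}.
$$
There is $\gamma>0$ such that $z\leq-\gamma$ on $\T_j\cap\{a\leq|v|\leq2a\}$
for large $j$. Otherwise, in the limit we would get a point $v\neq0$ and a
point $y\in E_\infty$ with $w=w_y$ and $0\leq z\leq z_y$. This forces $y=0$ and
then $v=0$, which is impossible.

Now dilate everything by $1/d_j$ and apply Lemma~\ref{main}. The width becomes
$1$ and $H\geq H_0d_j$. The ball which the lemma associates with $y_j/d_j$ lies
in $\{\eta=1\}$. Thus
$$
q[\eta\psi]\leq-cH_0d_j\,e^{2z_j/d_j}+Cd_j^{-m}e^{-2\gamma/d_j}.
$$
Since $z_j\to0$, this is negative for large $j$, a contradiction.
\end{PF}

This gives the counterpart of the convex hull theorem of \cite{HM}.

\begin{corol}\label{wedge}
An obstacle in $\R^m$ which lies in two half-spaces with non-parallel
boundaries binds at every width. Equivalently, if $E$ fails to bind at some
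width, then its closed convex hull is $\R^m$, a half-space, a slab or a
hyperplane.
\end{corol}
\begin{PF}
In suitable coordinates $E\subset\{x_m\leq-a|x_1|\}$ with $a>0$. A limit
$E_\infty$ of a subsequence of the sets $E/j$ lies in the same wedge and
contains the origin. There $\varphi=x_m+x_1^2$ has a local maximum on
$E_\infty$ and violates (\ref{mc}).
\end{PF}

In particular every compact obstacle binds. We can say by how much.

\begin{prop}\label{compact}
There is $c_m>0$ such that for every obstacle $E\subset\R^m$ contained in a
ball of radius $R$, and every $d>0$,
$$
\inf\sigma(L)\leq\frac{\pi^2}{4d^2}-\frac{c_m}{d\,(R+d)} .
$$
\end{prop}
\begin{PF}
We may assume that $d=1$, $R\geq1$, and that the ball is centred at the origin.
The unit sphere whose top point is the origin has a normal chart (\ref{fermi})
on some ball $\{|v|<3a\}$, with $H\geq\frac12$. We dilate this chart by the
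factor $MR$, where $M$ is large and depends only on $m$. Then $H\geq1/(2MR)$.
Let $\eta$ be equal to $1$ on $\{|v|\leq aMR\}$, supported in
$\{|v|\leq2aMR\}$, with $|\nabla\eta|\leq1$. For large $M$ we have
$Z\subset\{|v|\leq2R\}$. Therefore $|w|\leq2R+2$ and $z\leq-aMR/2$ at the
points of $\T$ where $\nabla\eta\neq0$.

Divide $\R^n$ into closed unit cubes. Over each cube which meets the projection
of $Z$ choose a highest point of $Z$. Call their heights $z_i$, and put
$S=\sum_ie^{2z_i}\geq e^{-4R}$. Then
$\int_\Omega(\eta\psi)^2\leq\int_{\T\cap K}e^{2z}\leq CS$. The balls which
Lemma~\ref{main} associates with the chosen points have bounded overlap and lie
in $\{\eta=1\}$, so $\int\eta^2Y\geq cS$. By (\ref{est}),
$$
q[\eta\psi]\leq-\frac{cS}{MR}+CR^ne^{-aMR}\leq-\frac{cS}{2MR}
$$
for all $R\geq1$, provided $M$ is large enough. The Rayleigh--Ritz principle
completes the proof.
\end{PF}

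\begin{rem}
The order of the correction cannot be improved for $R\gg d$. For the ball of
radius $R$, the asymptotics of \cite{K2} give the lowest eigenvalue
$\pi^2/4d^2-(m-1)/(Rd)+O(R^{-2})$ as $d/R\to0$.
\end{rem}

\section{Absence of bound states}

It remains to show that the results above are sharp. The next proposition is
essentially known. It is the argument behind Hersch's inradius bound \cite{H1},
combined with the superharmonicity of the distance, for which see \cite{LLL} in
the case of $C^2$ domains. We include the proof in the generality that we need.

\begin{prop}\label{none}
A mean concave obstacle does not bind at any width.
\end{prop}
\begin{PF}
Let $u=\dist(\cdot,E)$, and let a $C^2$ function $\varphi$ touch $u$ from below
at $x\notin E$. Let $y\in E$ be nearest to $x$, and put $\nu=(x-y)/u(x)$. For
small $|t|$ we have $\varphi(x+t\nu)\leq u(x)+t$, and $|\nabla\varphi(x)|\leq1$
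because $u$ is $1$-Lipschitz. Hence $\nabla\varphi(x)=\nu$ and
$\partial_\nu^2\varphi(x)\leq0$. For $p\in E$ near $y$,
$$
\varphi(p+x-y)\leq u(p+x-y)\leq|x-y|=\varphi(x).
$$
So (\ref{mc}) applies to $\varphi(\cdot+x-y)$ at $y$ and gives
$\Delta\varphi(x)\leq0$. Thus $u$ is superharmonic in $\R^m\setminus E$.

Let $h(t)=k\cot kt$ for $0<t\leq1$ and $h(t)=0$ for $t\geq1$. For a Lipschitz
function $\Phi$ with compact support in $\R^m\setminus E$, the function
$\Phi^2h(u)$ is an admissible non-negative test function. Since
$h'=-h^2-k^2$ on $(0,1)$ and $|\nabla u|=1$ almost everywhere outside $E$,
$$
0\leq\int\nabla u\cdot\nabla\bigl(\Phi^2h(u)\bigr)
=\int_\Omega\bigl(2h\Phi\,\nabla u\cdot\nabla\Phi-(h^2+k^2)\Phi^2\bigr)\leq q[\Phi].
$$
Such functions are dense in $Q$.
\end{PF}

Together with Proposition~\ref{max}, applied to a constant sequence of
obstacles, this yields a spectral characterization.

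\begin{corol}
For an obstacle $E\subset\R^m$ the following statements are equivalent:
(i) $E$ is mean concave; (ii) $E$ does not bind at any width; (iii) $E$ fails
to bind along a sequence of widths tending to zero.
\end{corol}

The following example shows that the logarithm in Proposition~\ref{half} is
the exact borderline. Fix $\mu>0$ and $d>0$. For $n\geq2$ and large $a$, let
$F$ be the function of $r=|x'|$ defined by $F(0)=0$ and
$$
\frac{F'}{\sqrt{1+F'^2}}=\frac{\mu r}{(a^2+r^2)^{n/2}} .
$$
The product $r^{n-1}F'/\sqrt{1+F'^2}$ is increasing, so
$\dv\bigl(\nabla F/\sqrt{1+|\nabla F|^2}\bigr)\geq0$. Hence
$E=\{x_m\leq F(x')\}$ is mean concave and does not bind. The Hessian of $F$
vanishes at infinity and is uniformly small for large $a$, so $\Omega$ is a
smooth, asymptotically flat layer of width $d$. If $m=3$, then
$F=\mu\log r+O(1)$, so Corollary~\ref{ends} fails for every $\mu>0$. If
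$m\geq4$, then $F$ is bounded and non-constant, so Proposition~\ref{half} has
no analogue in these dimensions.

\begin{rem}
For $m\geq4$ even a local deformation need not bind. Take $d=1$ and
$E=\{x_m\leq\eps F(x')\}$, where $F$ is smooth and supported in a ball
$B\subset\R^n$. Let $q_0$ be the form $q$ of the flat layer
$\R^n\times(0,1)$. In the coordinates (\ref{fermi}) of the graph of $\eps F$,
$$
q[\Phi]\geq q_0[\Phi]-C\eps\int_{B\times(0,1)}\bigl(|\nabla\Phi|^2+\Phi^2\bigr).
$$
The transverse part of $q_0$ is non-negative on each vertical segment. Hence
$q_0[\Phi]$ bounds both $\int|\nabla_w\Phi|^2$ and
$\int_{B\times(0,1)}\bigl((\partial_z\Phi)^2-k^2\Phi^2\bigr)$. By the Hardy
inequality in $\R^n$, $n\geq3$, it also bounds a positive multiple of
$\int_{B\times(0,1)}\Phi^2$. Therefore $q\geq0$ for small $\eps$.
\end{rem}

\end{document}
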